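\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Se}{\mathbf{S}}
\newcommand{\LG}{\mathbf{LG}}
\newcommand{\LH}{\mathbf{LH}}
\newcommand{\LI}{\mathbf{LI}}
\newcommand{\LV}{\mathbf{LV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}[1]{\overline{\Omega}_{#1}\mathbf{S}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\tk}{\mathtt{t}_k}

\begin{document}

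\title{\bf The word problem for $\kappa$-terms over\\ pseudovarieties of the forms $\V*\D$ and $\LV$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa$ be the signature formed by the multiplication and the $(\omega-1)$-power. We show that, for every pseudovariety of semigroups $\V$, decidability of the $\kappa$-word problem passes from $\V$ to $\V*\D$. When $\V$ is non-trivial and generated by monoids, the two problems are equivalent in polynomial time for terms given by circuits, and $\kappa$-tameness also passes from $\V$ to $\V*\D$. We further describe a basis of $\kappa$-identities for $\V*\D$. For the pseudovariety $\LG=\G*\D$ of local groups, where decidability is due to Costa, Nogueira and Teixeira, the problem on circuits turns out to be $\mathsf P$-complete. The transfer fails for the operator $\V\mapsto\LV$: there is a $\V$ whose $\kappa$-word problem is solvable in polynomial time while that of $\LV$ is undecidable.

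\medskip\noindent\textbf{Keywords.} Pseudovariety, semidirect product, local group, $\kappa$-term, word problem, tameness, return word.
\end{abstract}

\section{Introduction}

Pseudovarieties, the classes of finite semigroups closed under division and finite direct products, are the standard means of classifying rational languages. Let $\D$ be the pseudovariety defined by $yx^\omega=x^\omega$. Passing from $\V$ to the semidirect product $\V*\D$ amounts to letting a recognizer read its input through a window of bounded length. This operator sends, for instance, the Straubing--Th\'erien hierarchy to the dot-depth hierarchy~\cite{Straubing}. A close relative of $\V*\D$ is the pseudovariety $\LV$ of the finite semigroups whose local monoids lie in $\V$. It contains $\V*\D$, and the two coincide when $\V$ is local, as happens for every non-trivial pseudovariety of groups~\cite{Straubing,Tilson}.

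Almeida and Steinberg~\cite{AS} proposed \emph{tameness} as a strengthening of decidability suited to semidirect products. For the canonical signature $\kappa$, a recursively enumerable pseudovariety is $\kappa$-tame when it is $\kappa$-reducible and its \emph{$\kappa$-word problem} is decidable. This problem asks whether a given identity between $\kappa$-terms holds in the pseudovariety.

Costa, Nogueira and Teixeira~\cite{CNTred} proved that $\kappa$-reducibility passes from $\V$ to $\V*\D$. The word problem, on the other hand, has been treated one pseudovariety at a time. It was solved for local semilattices by Costa~\cite{CostaLSl}, for the pseudovariety $\LI$ of locally trivial semigroups by Almeida and Zeitoun~\cite{AZLI}, and for the pseudovariety $\LG=\G*\D$ of local groups by Costa, Nogueira and Teixeira~\cite{CNT}, who also found a basis of $\kappa$-identities for $\LG$. Their solution reduces every term to rank at most $2$ and then to a canonical form, using cancellation laws that are particular to groups. General transfer results are available for the pseudovarieties $\V*\D_k$, in which the window has a fixed length~\cite{ACT}. They do not settle the problem for $\V*\D$, the union of the $\V*\D_k$.

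In this paper we solve the problem for all $\V$. To two $\kappa$-terms $\alpha$ and $\beta$ of positive rank and length at most $n$ we associate $\kappa$-terms $\ww(\alpha)$ and $\ww(\beta)$, their \emph{outlines}, which do not depend on $\V$. We prove that, whenever $\V\nsubseteq\LI$,
\[
\V*\D\models\alpha=\beta
\iff \V*\D_{12n}\models\alpha=\beta
\iff \V\models\ww(\alpha)=\ww(\beta).
\]
The outlines are computable in polynomial time, even for terms given by circuits. This yields the transfer of decidability and of tameness, a basis of $\kappa$-identities for $\V*\D$, and a polynomial time algorithm for $\LG$.

The theorem of~\cite{CNT} may also be read as a statement about the operator $\V\mapsto\LV$, and our result extends it to every local $\V$. It is natural to ask whether locality is needed. We show that the hypothesis cannot be removed, by constructing uncountably many pseudovarieties $\V$ that share one decidable $\kappa$-word problem, but for which the pseudovarieties $\LV$ satisfy pairwise different sets of $\kappa$-identities.

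The name and the basic idea of an outline come from~\cite{CNT}, where it is a word in a free group attached to a term of rank at most $2$. Here it is a $\kappa$-term, defined in every rank. Its letters are return words, in the spirit of~\cite{Durand}, and this is what makes canonical forms unnecessary. The passage from paths to semigroups goes back to Tilson's Delay Theorem~\cite{Tilson}, which was adapted to pointlike sets in~\cite{Steinberg,CNTpoint}. Long periodic words are also used as markers in~\cite{CNTred}. The monoids in our counterexample are variants of the Rees quotients of free monoids studied in~\cite{JS}.

Notation and the results we quote are collected in Section~\ref{sec:prelim}. Section~\ref{sec:paths} deals with paths and return words, and Section~\ref{sec:outlines} with outlines. The counterexample is built in Section~\ref{sec:nonlocal}. The main theorems are deduced in Section~\ref{sec:main}.

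\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Almeida} for pseudovarieties and pseudowords, and to~\cite{Lothaire} for combinatorics on words.

\subsection{Words, pseudowords and $\kappa$-terms}

Alphabets are finite and $\epsilon$ is the empty word. For a non-empty word $x$, we write $x^{\infty}=xx\cdots$ and $x^{-\infty}=\cdots xx$. The pseudovariety of all finite semigroups is $\Se$, and $\om A$ is the free profinite semigroup on $A$. A pseudovariety is \emph{monoidal} if it is generated by monoids. Note that $\V\nsubseteq\LI$ if and only if $\V$ contains a non-trivial monoid.

The \emph{$\kappa$-terms} (or \emph{terms}) over $A$ are built from the letters by multiplication and the $(\omega-1)$-power. We abbreviate $\alpha^{\omega-1}\alpha^{q+1}$ by $\alpha^{\omega+q}$ for $q\ge0$, and $(\alpha^{\omega-1})^q$ by $\alpha^{\omega-q}$ for $q\geq1$. The \emph{length} $|\alpha|$ is the number of occurrences of letters in $\alpha$. A term is \emph{infinite} if it has positive rank, that is, if some $(\omega-1)$-power occurs in it. The other terms are words. Over $\D$, a word is equal to no term other than itself. In the $\kappa$-word problem, the alphabet is part of the input.

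A \emph{basis of $\kappa$-identities} for $\V$ is a set of $\kappa$-identities valid in $\V$ from which all the others follow. Costa~\cite{CostaS} proved that a basis for $\Se$ is the set $\Sigma_\Se$ formed by associativity and, for $p,q\in\Z$ and $r\geq 1$, the identities
\begin{gather*}
(x^{\omega+p})^{\omega+q}=x^{\omega+pq},\qquad (x^r)^{\omega+q}=x^{\omega+rq},\qquad x^{\omega+p}x^{\omega+q}=x^{\omega+p+q},\\
xx^{\omega+q}=x^{\omega+q+1}=x^{\omega+q}x,\qquad (xy)^{\omega+q}x=x(yx)^{\omega+q}.
\end{gather*}

\subsection{Circuits}\label{sub:circuits}

A \emph{circuit} is a finite list in which each entry is a letter, the product of two earlier entries, or the $(\omega-1)$-power of an earlier entry. It represents the term given by its last entry. The \emph{compressed} $\kappa$-word problem is the version of the problem in which terms are given by circuits. It covers, in particular, terms with exponents $\omega+q$ written in binary.

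A circuit without powers is a \emph{straight-line program}. For words given by such programs, one can compute in polynomial time their lengths, and programs for their factors and powers (positions and exponents being written in binary). One can also decide in polynomial time whether one word is a factor of another~\cite{KRS}; see also~\cite{LohreySurvey}. Hence one can test equality and, by binary search, locate leftmost occurrences. Finally, Lohrey~\cite{Lohrey} proved that it is $\mathsf P$-complete to decide whether a straight-line program represents the identity of the free group of rank $2$.

\subsection{Pseudoidentities over $\V*\D$}

Let $\D_k$ be defined by $yx_1\cdots x_k=x_1\cdots x_k$, so that $\V*\D=\bigcup_{k}\V*\D_k$. Let $\tk\pi$ be the longest suffix of length at most $k$ of a pseudoword $\pi$, and let $B_k=\{(w,a)\in A^*\times A:|w|\le k\}$. For $|w|\le k$, the map
\[
a_1a_2\cdots a_r\mapsto (w,a_1)\,(\tk(wa_1),a_2)\cdots(\tk(wa_1\cdots a_{r-1}),a_r)
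\]
extends to a continuous map $\Psi_k^w:\om A\to\om{B_k}$, which satisfies
\begin{equation}\label{eq:cocycle}
\Psi_k^w(\pi\rho)=\Psi_k^w(\pi)\,\Psi_k^{\tk(w\pi)}(\rho).
\end{equation}
Put $\Psi_k=\Psi_k^\epsilon$. The representation of free objects over semidirect products \cite[Theorem~10.2.3]{Almeida} (see also~\cite{ACT}) states that, for every pseudovariety $\V$,
\begin{equation}\label{eq:wreath}
\V*\D_k\models\pi=\rho\iff \tk\pi=\tk\rho\ \text{ and }\ \V\models\Psi_k\pi=\Psi_k\rho.
\end{equation}

\section{Paths and returns}\label{sec:paths}

\subsection{Path terms}

Let $\Gamma$ be a finite directed graph with edge set $E$. The \emph{path terms} of $\Gamma$ are the terms over $E$ obtained as follows. An edge from $x$ to $y$ is a path term from $x$ to $y$. The product of a path term from $x$ to $y$ by one from $y$ to $z$ is a path term from $x$ to $z$. The $(\omega-1)$-power of a path term from $x$ to $x$ is a path term from $x$ to $x$. Replacing $\omega-1$ by $r!-1$, one sees that a path term from $x$ to $y$ is a limit in $\om E$ of non-empty paths from $x$ to $y$.

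Choose a new letter $z_x$ for each vertex $x$. Let $P^\natural$ be the result of substituting $z_x^\omega\, \cc\, z_y^\omega$ for each edge $\cc:x\to y$ in a term $P$. The following is a form of the easy half of the Delay Theorem.

\begin{lemma}\label{lem:encode}
Let $P$ and $Q$ be path terms from $x$ to $y$. If $\V\models P=Q$, then $\V*\D\models P^\natural=Q^\natural$.
\end{lemma}

\begin{proof}
Fix $k$, and let $\psi$ be the continuous homomorphism sending each edge $\cc:x'\to y'$ to $\Psi_k^{w}(\cc^\natural)$, where $w=z_{x'}^k$. Since $\tk(\cc^\natural)=z_{y'}^k$, formula~\eqref{eq:cocycle} gives
\[
\Psi_k(R^\natural)=\Psi_k(z_x^\omega R^\natural)=\Psi_k(z_x^\omega)\,\psi(R)
\]
for every non-empty path $R$ starting at $x$. By continuity, the same holds for $P$ and $Q$. Hence $\V\models\Psi_k(P^\natural)=\Psi_k(Q^\natural)$. As $\tk(P^\natural)=z_y^k=\tk(Q^\natural)$, it remains to apply~\eqref{eq:wreath}.
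\end{proof}

\subsection{Markers and returns}\label{sub:returns}

Fix an integer $n\ge1$ and a set $X$ of pairwise non-conjugate primitive words of length at most $n$ over some alphabet. Put $N=5n$. The \emph{marker} of $x\in X$ is the suffix $m_x$ of length $N$ of $x^{-\infty}$.

\begin{lemma}\label{lem:overlap}
Let $x,y\in X$, and let $f$ be a word of length at least $2n$ that is a factor both of a power of $x$ and of a power of $y$. Then $x=y$, and any two occurrences of $f$ in a power of $x$ start at positions congruent modulo $|x|$.
\end{lemma}

\begin{proof}
By Fine and Wilf's theorem, $f$ has period $d=\gcd(|x|,|y|)$. As $x$ and $y$ are primitive factors of $f$, we get $|x|=d=|y|$. The prefix of length $d$ of $f$ is thus a conjugate of both, so $x=y$. The last assertion holds because the $|x|$ cyclic shifts of a primitive word $x$ are distinct.
\end{proof}

In particular, distinct elements of $X$ have distinct markers. A \emph{return} is a triple $(x,v,y)$, with $x,y\in X$ and $v$ a non-empty word, such that $m_xv$ ends with $m_y$ and contains no occurrence of a marker apart from this suffix and the prefix $m_x$. By Lemma~\ref{lem:overlap}, $\bb_x=(x,x,x)$ is a return.

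\begin{lemma}\label{lem:junction}
Let $x,y\in X$ and let $u$ be a word with $|u|\le n$. Then one of the following holds.
\begin{enumerate}
\item $x=y$ and $u=x^j$ for some $j\geq0$.
\item There is a largest $p\ge0$ such that $x^p$ is a prefix of $uy^\infty$. If $q\geq1$ is least such that $m_y$ is a suffix of $x^{-\infty}uy^q$, then $|uy^q|\le 7n$ and $uy^q=x^pv$ for a return $(x,v,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $uy^\infty=x^\infty$, then $(a)$ holds by Lemma~\ref{lem:overlap}. Assume otherwise, so that $p$ exists. Consider the two-sided word $\zeta=x^{-\infty}uy^\infty$, with the last letter of $x^{-\infty}$ in position $0$. Call an occurrence of a marker in $\zeta$ \emph{left} if it is an occurrence of $m_x$ ending at a position $j|x|$ with $j\le p$. Call it \emph{right} if it is an occurrence of $m_y$ that ends at a position congruent to $|u|$ modulo $|y|$ and is followed by $y^\infty$. No occurrence is of both kinds, since this would give $x=y$ and $uy^\infty=x^\infty$.

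Suppose that an occurrence of a marker shares at least $2n$ positions with the prefix $x^{-\infty}x^p$ of $\zeta$. By Lemma~\ref{lem:overlap}, the marker is $m_x$ and it is in phase with that prefix. So it ends at a multiple of $|x|$, and $\zeta$ agrees with $x^{-\infty}x^\infty$ up to that position. The occurrence is therefore left. Likewise, an occurrence that shares at least $2n$ positions with the suffix $y^\infty$ is right. Since $N-|u|\ge4n$, every occurrence is left or right, and those ending at a position at most $\max\{p|x|,|u|\}$ are left.

It follows that the first right occurrence ends at the position $|u|+q|y|$, that this position is greater than $p|x|$, and that no marker ends strictly between the two. Moreover $q\le\lceil N/|y|\rceil$, whence $|uy^q|\le n+N+n=7n$. The factor $v$ of $\zeta$ occupying the positions $p|x|+1,\ldots,|u|+q|y|$ has the required properties.
\end{proof}

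From now on, $\Gamma$ is the finite graph with vertex set $X$ whose edges from $x$ to $y$ are the returns $(x,v,y)$ with $|v|\le7n$, and $E$ is its edge set. We define two substitutions on $E$ by
\[
\mu(x,v,y)=v,\qquad \lambda(x,v,y)=\bb_x^\omega\,(x,v,y)\,\bb_y^\omega .
\]
For $x,y\in X$ and $|u|\le n$, we define a path term from $x$ to $y$ according to the two cases of Lemma~\ref{lem:junction}:
\[
[x,u,y]=\begin{cases}
\bb_x^{\omega+j}&\text{in case }(a),\\
\bb_x^{\omega+p}\,(x,v,y)\,\bb_y^{\omega-q}&\text{in case }(b).
\end{cases}
\]
We call it a \emph{bracket}. In both cases,
\begin{equation}\label{eq:bracket}
\Se\models\mu[x,u,y]=x^\omega uy^\omega\qquad\text{and}\qquad\Se\models\lambda[x,u,y]=[x,u,y].
\end{equation}

\section{Characterizing $\kappa$-terms by their outlines}\label{sec:outlines}

In Sections~\ref{sub:def}--\ref{sub:compute}, $\alpha$ and $\beta$ are infinite terms over $A$ of length at most $n$. Let $\#$ and $\$$ be two new letters. Let $X$ consist of $\#$, $\$$ and one representative of each conjugacy class of primitive roots of the words $w\in A^+$ such that $w^{\omega-1}$ is a subterm of $\alpha$ or $\beta$. We apply Section~\ref{sub:returns} to this set, over the alphabet $A\cup\{\#,\$\}$.

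\subsection{Outlines of $\kappa$-terms}\label{sub:def}

Fix a bracketing of the products in $\alpha$ and $\beta$. To each infinite subterm $\gamma$ we associate words $u_\gamma,v_\gamma\in A^*$, vertices $x_\gamma,y_\gamma\in X\cap A^+$, and a path term $P_\gamma$ from $x_\gamma$ to $y_\gamma$, by the following rules.
\begin{enumerate}[label=\arabic*)]
\item If $\gamma=w^{\omega-1}$ with $w\in A^+$, write $w=(st)^r$ with $x=ts\in X$. Put $u_\gamma=s$, $v_\gamma=t$ and $P_\gamma=\bb_x^{\omega-r-1}$.
\item If $\gamma=w\delta$ (resp.\ $\gamma=\delta w$) with $w\in A^+$, take the data of $\delta$ and replace $u_\delta$ by $wu_\delta$ (resp.\ $v_\delta$ by $v_\delta w$).
\item If $\gamma=\delta\delta'$ with both factors infinite, put $u_\gamma=u_\delta$, $v_\gamma=v_{\delta'}$ and
\[P_\gamma=P_\delta\,[y_\delta,v_\delta u_{\delta'},x_{\delta'}]\,P_{\delta'}.\]
\item If $\gamma=\delta^{\omega-1}$ with $\delta$ infinite, put $u_\gamma=u_\delta$, $v_\gamma=v_\delta$ and
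\[P_\gamma=P_\delta\bigl([y_\delta,v_\delta u_\delta,x_\delta]\,P_\delta\bigr)^{\omega-2}.\]
\end{enumerate}
By induction, $|u_\gamma|+|v_\gamma|\le|\gamma|$, so all these brackets are defined. Moreover, $P_\gamma$ visits neither $\#$ nor $\$$. The \emph{outline} of $\gamma$ is the path term
\[
\ww(\gamma)=[\#,u_\gamma,x_\gamma]\;P_\gamma\;[y_\gamma,v_\gamma,\$].
\]

\begin{lemma}\label{lem:outline}
The pseudovariety $\Se$ satisfies
\[
\lambda(P_\gamma)=P_\gamma,\qquad \gamma=u_\gamma\,\mu(P_\gamma)\,v_\gamma,\qquad
\lambda(\ww(\gamma))=\ww(\gamma),\qquad \mu(\ww(\gamma))=\#^\omega\gamma\,\$^\omega .
\]
\end{lemma}

\begin{proof}
The first and third identities follow from~\eqref{eq:bracket} by induction. The first one implies $\mu(P_\gamma)=x_\gamma^\omega\mu(P_\gamma)y_\gamma^\omega$. Hence the idempotents in $\mu[x,u,y]=x^\omega uy^\omega$ are absorbed by the neighbouring factors in rules 3 and 4. The second identity now follows by induction, using $((st)^r)^{\omega-1}=s(ts)^{\omega-r-1}t$ for rule 1 and $(u\pi v)^{\omega-1}=u\pi(vu\pi)^{\omega-2}v$ for rule 4. The fourth follows from the second and~\eqref{eq:bracket}.
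\end{proof}

\begin{example}
Let $\alpha=(a^\omega b)^\omega a^\omega$ and $\beta=a^\omega$, so that $X=\{a,\#,\$\}$. Put $\cc=(a,ba^N,a)$, $I=[\#,\epsilon,a]$ and $T=[a,\epsilon,\$]$. Over $\Se$, the outlines simplify to
\[
\ww(\alpha)=I\,(\bb_a^\omega\,\cc\,\bb_a^{\omega-N})^\omega\,T,\qquad \ww(\beta)=I\,T.
\]
They are equal over $\G$, in agreement with the fact that $\alpha=\beta$ defines $\LG$.
\end{example}

\subsection{A necessary condition for the equality of two terms}

\begin{proposition}\label{prop:nec}
Let $\V$ be any pseudovariety and let $k=12n$. If $\V*\D_k\models\alpha=\beta$, then $\V\models\ww(\alpha)=\ww(\beta)$.
\end{proposition}

\begin{proof}
We define a continuous homomorphism $\theta:\om{B_k}\to\om E$, where $B_k$ is formed over $A\cup\{\#,\$\}$. Let $(w,a)\in B_k$. If $|w|<k$ or $w$ contains no marker, put $\theta(w,a)=\bb_\#^\omega$. Otherwise write $w=w'm_xv'$, displaying the last occurrence of a marker in $w$, and put
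\[
\theta(w,a)=\begin{cases}
\lambda(x,v'a,y)&\text{if $(x,v'a,y)\in E$ for some (necessarily unique) $y$},\\
\bb_x^\omega&\text{otherwise.}
\end{cases}
\]
We claim that every path term $R$ starting at $\#$ satisfies
\begin{equation}\label{eq:decode}
\theta\Psi_k\bigl(\#^k\mu(R)\bigr)=\lambda(R).
\end{equation}
By continuity, we may assume that $R$ is a path $\cc_1\cdots\cc_r$, with $\cc_i=(x_{i-1},v_i,x_i)$ and $x_0=\#$. The first $k$ letters of $\Psi_k(\#^kv_1\cdots v_r)$ are sent by $\theta$ to $\bb_\#^\omega$.

By induction on $i$, the word $\#^kv_1\cdots v_{i-1}$ ends with $m_{x_{i-1}}$. Consider a prefix $v'a$ of $v_i$, and let $w$ be the word formed by the $k$ letters preceding this $a$. Since $k\ge N+|v_i|$, the word $w$ ends with $m_{x_{i-1}}v'$. Since $\cc_i$ is a return, this displays the last marker of $w$, and $m_{x_{i-1}}v'a$ ends with a marker only when $v'a=v_i$. Thus the last letter of $v_i$ contributes $\lambda(\cc_i)$, and each earlier letter of $v_i$ contributes $\bb_{x_{i-1}}^\omega$. These idempotents are absorbed by $\lambda(\cc_i)$, which proves~\eqref{eq:decode}.

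Now suppose that $\V*\D_k\models\alpha=\beta$. By Lemma~\ref{lem:outline}, $\V*\D_k$ satisfies $\#^k\mu(\ww(\alpha))=\#^k\mu(\ww(\beta))$. By~\eqref{eq:wreath}, the images of the two sides under $\Psi_k$ are equal over $\V$, and hence so are their images under $\theta\Psi_k$. By~\eqref{eq:decode} and Lemma~\ref{lem:outline}, the latter are $\ww(\alpha)$ and $\ww(\beta)$.
\end{proof}

\subsection{Sufficiency of the condition}

\begin{proposition}\label{prop:suf}
Suppose that $\V\nsubseteq\LI$ and $\V\models\ww(\alpha)=\ww(\beta)$. Then there are words $s,t\in A^*$ and path terms $P,Q$ with the same endpoints such that
\[
\V\models P=Q,\qquad \Se\models\alpha=s\,\mu\lambda(P)\,t,\qquad \Se\models\beta=s\,\mu\lambda(Q)\,t.
\]
Moreover, $\mu\lambda(P)=\mu\lambda(Q)$ is a substitution instance of $P^\natural=Q^\natural$, and $\V*\D\models\alpha=\beta$.
\end{proposition}

\begin{proof}
The first and last brackets of an outline fall under case $(b)$ of Lemma~\ref{lem:junction}, with $p=0$ in the first and $q=N$ in the last. Hence
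\[
\ww(\alpha)=\bb_\#^\omega\,\cc\,P\,\cc'\,\bb_\$^{\omega-N},
\]
where $\cc$ is an edge from $\#$ to $x=x_\alpha$ and $\cc'$ is an edge from $y=y_\alpha$ to $\$$. Here $P$ is a path term from $x$ to $y$ that visits neither $\#$ nor $\$$, and $\Se\models\lambda(P)=P$. The outline of $\beta$ has the same shape.

Take a non-trivial monoid in $\V$. Send $\cc$ to an element $g\ne1$ and all other edges to $1$. Then $\ww(\alpha)$ has value $g$, so $\cc$ must occur in $\ww(\beta)$. The same argument applies to $\cc'$. Since $\ww(\beta)$ contains only one edge leaving $\#$ other than $\bb_\#$, and only one edge entering $\$$ other than $\bb_\$$, we obtain
\[
\ww(\beta)=\bb_\#^\omega\,\cc\,Q\,\cc'\,\bb_\$^{\omega-N},
\]
with $Q$ a path term from $x$ to $y$ having the properties listed for $P$. Substituting $\bb_x^\omega$ for $\bb_\#$ and $\cc$, and $\bb_y^\omega$ for $\cc'$ and $\bb_\$$, we deduce that $\V\models P=Q$.

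Let $s=\mu(\cc)$, and let $t$ be $\mu(\cc')$ with the letter $\$$ erased. Erase $\#$ and $\$$ in the last identity of Lemma~\ref{lem:outline}. This gives $\Se\models\alpha=s\,\mu(P)\,t$ and $\Se\models\beta=s\,\mu(Q)\,t$, where $P$ and $Q$ may be replaced by $\lambda(P)$ and $\lambda(Q)$. Finally, $\mu\lambda$ sends an edge $(x',v,y')$ to $x'^{\,\omega}vy'^{\,\omega}$. So $\mu\lambda(P)=\mu\lambda(Q)$ is obtained from $P^\natural=Q^\natural$ by substituting $x'$ for each $z_{x'}$ and $v$ for each edge $(x',v,y')$. It holds in $\V*\D$ by Lemma~\ref{lem:encode}.
\end{proof}

\subsection{Computation of the outlines}\label{sub:compute}

Rule 4 uses $P_\delta$ more than once, so an outline may be exponentially long as a term. As a circuit, it is small.

\begin{proposition}\label{prop:compute}
From circuits for $\alpha$ and $\beta$, one can compute circuits for $\ww(\alpha)$ and $\ww(\beta)$ in polynomial time.
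\end{proposition}

\begin{proof}
Take $n=\max\{|\alpha|,|\beta|\}$, which has polynomially many binary digits. All words will be kept as straight-line programs and handled as in Section~\ref{sub:circuits}.

For an entry $w^{\omega-1}$ with $w\in A^+$, the length of the primitive root of $w$ is the least positive offset at which $w$ occurs in $ww$. Two words $x,x'$ of equal length are conjugate if and only if $x'$ occurs in $xx$, and an occurrence provides the conjugating factorization. So we can compute $X$ and the data of rule 1. Each further $u_\gamma$ or $v_\gamma$ is obtained from earlier words by at most one concatenation.

There is at most one bracket for each entry, besides the four outer brackets of the outlines. For each of them, an equality test decides whether case $(a)$ of Lemma~\ref{lem:junction} applies. In case $(b)$, the integers $p$ and $q$ are at most $7n$ and are thresholds of monotone conditions, so binary search finds them. The word $v$ is then a known factor of $uy^q$. Further equality tests tell which of the resulting returns coincide, and we give the distinct ones distinct names. Each application of one of the rules now adds $O(1+\log n)$ entries to the output circuit.
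\end{proof}

\subsection{The locally trivial case}

The pseudovarieties excluded from Proposition~\ref{prop:suf} can be treated directly.

\begin{proposition}\label{prop:LI}
If $\V\subseteq\LI$, then the $\kappa$-word problem for $\V*\D$ is decidable.
\end{proposition}

\begin{proof}
Let $m\in\{0,1,\ldots,\infty\}$ be the least length of the longest common prefix of two infinite terms that are equal over $\V*\D$. We claim that infinite terms $\alpha$ and $\beta$ are equal over $\V*\D$ if and only if they have the same finite suffixes and the same prefixes of length at most $m$. This condition is decidable, since it compares the ultimately periodic words $y_\gamma^{-\infty}v_\gamma$ and $u_\gamma x_\gamma^\infty$ for $\gamma=\alpha,\beta$. It is necessary by the choice of $m$ and because $\D\subseteq\V*\D$.

If $\alpha$ and $\beta$ satisfy the condition, then so do $\Psi_k\alpha$ and $\Psi_k\beta$ for every $k$. By~\eqref{eq:wreath}, it is enough to show that in each $T\in\V$ the value of an infinite pseudoword depends only on its suffixes and its prefixes of length at most $m$. As $T\in\LI$, there is an $r$ such that a product of at least $2r$ elements of $T$ is equal to the product of its first $r$ and last $r$ factors. This settles the case $m=\infty$.

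Otherwise, let $\alpha_0=\beta_0$ be an identity realizing $m$, and let $s$ be a word of $r$ distinct new letters. Then $T\models\Psi_{m+r}(\alpha_0s)=\Psi_{m+r}(\beta_0s)$. Consider the first $m+r$ and the last $r$ letters of each side. The first $m$ and the last $r$ are common to both sides, and there are no other coincidences among them. Thus $T$ satisfies
\[
x_1\cdots x_m\,y_1\cdots y_r\,z_1\cdots z_r=x_1\cdots x_m\,y'_1\cdots y'_r\,z_1\cdots z_r,
\]
which proves the claim.
\end{proof}

\section{A family of non-local pseudovarieties}\label{sec:nonlocal}

We construct pseudovarieties $\V_\Pi$ indexed by sets $\Pi$ of primes. Their $\kappa$-identities do not depend on $\Pi$. Those of $\LV_\Pi$ do, because their proofs require the extraction of $p$th roots in subgroups.

\subsection{Test semigroups}

Consider the graph with vertices $1,2$ and edges $z:1\to1$, $a:1\to2$ and $b:2\to1$. Let $\epsilon_1,\epsilon_2$ be its empty paths. For a prime $p$, put $y=ab$ and $\pi_p=zy^pz$.

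The pairs $(w,i)$, where $w$ is a path, $i\in\Z/p\Z$, and $i=0$ whenever $w$ does not visit the vertex $2$, form a category under $(w,i)(w',i')=(ww',i+i')$. Make it a semigroup by giving all undefined products a new value $0$. The pairs whose path is not a factor of $\pi_p$, together with $(\pi_p,0)$ and $0$, form an ideal. Let $S_p$ be the corresponding Rees quotient, which is finite.

The non-zero idempotents of $S_p$ are $e_1=(\epsilon_1,0)$ and $e_2=(\epsilon_2,0)$. The local monoid $e_2S_pe_2$ consists of $0$ and the pairs $((ba)^j,i)$ with $0\le j<p$. It is thus a quotient of the direct product of an aperiodic commutative monoid and $\Z/p\Z$. The other local monoid,
\[
M_p=e_1S_pe_1,
\]
consists of $0$ and pairs whose first component is a factor of $zy^pz$, viewed as a word in $y$ and $z$. Its elements other than the identity form a nilpotent ideal. Call a non-zero element of this ideal \emph{heavy} if its path contains $z$, and \emph{light} otherwise. Light elements commute with each other.

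For a non-empty set $\Pi$ of primes, let $\V_\Pi$ be the pseudovariety generated by
\begin{itemize}[itemsep=0pt]
\item the monoids $M_p$, for \emph{all} primes $p$;
\item all finite aperiodic commutative monoids;
\item the cyclic groups of order $q^r$, with $q\in\Pi$ and $r\ge1$.
\end{itemize}

\begin{lemma}\label{lem:laws}
The pseudovariety $\V_\Pi$ satisfies $g^{\omega+1}h=hg^{\omega+1}$, and $gh^mg=g^2h^m$ for every $m\ge2$. If $p\notin\Pi$, then all its groups have order prime to $p$.
\end{lemma}

\begin{proof}
The last property holds for the subgroups of the generators, and it is preserved by finite products and division. The identities are clear in commutative monoids. In $M_p$, the element $g^{\omega+1}$ is $0$ or $1$, which gives the first identity.

For the second, we may assume that $g,h\in M_p\setminus\{0,1\}$ are not both light. A proper factor of $\pi_p$ contains at most one $z$. So $g^2h^m=0$, and also $gh^mg=0$ if $h$ is heavy. Suppose that $g$ is heavy, $h=(y^j,i)$ and $gh^mg\neq0$. Then $g=(z,0)$ and $mj=p$, whence $m=p$. But then $gh^mg=(\pi_p,pi)$, and this is $0$ in $M_p$, a contradiction.
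\end{proof}

\subsection{The $\kappa$-word problem for $\V_\Pi$}

Let $w$ be a word. For a letter $c$ occurring exactly once in $w$, let $L_w(c)$ (resp.\ $R_w(c)$) be the set of letters of $w$ all of whose occurrences lie to the left (resp.\ right) of $c$. For a letter $c$ occurring exactly twice, consider the letters of $w$ all of whose occurrences lie strictly between those of $c$. Let $I_w(c)$ be the set of these letters if their multiplicities have greatest common divisor $1$, and let it be empty otherwise.

\begin{lemma}\label{lem:words}
Let $w$ and $w'$ be words in which each letter has the same multiplicity. Then $w=w'$ holds in all the monoids $M_p$ if and only if $L_w=L_{w'}$, $R_w=R_{w'}$ and $I_w=I_{w'}$.
\end{lemma}

\begin{proof}
Suppose that $w=w'$ holds in every $M_p$. In the assignments below, letters that are not mentioned are sent to $1$. Let $d\in R_w(c)$ have multiplicity $m$, and choose $p\ge m$. Under $c\mapsto(z,0)$, $d\mapsto(y,0)$, the word $w$ has the non-zero value $(zy^m,0)$. Hence so has $w'$, and $d\in R_{w'}(c)$. The argument for $L$ is dual.

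Next, let $I_w(c)=\{d_1,\ldots,d_r\}\ne\emptyset$, with multiplicities $m_1,\ldots,m_r$. Since these have greatest common divisor $1$, every large enough prime can be written as $p=\sum m_\ell j_\ell$ with all $j_\ell\ge1$, and there are $i_\ell$ with $\sum m_\ell i_\ell\equiv1\pmod p$. Under $c\mapsto(z,0)$, $d_\ell\mapsto(y^{j_\ell},i_\ell)$, the word $w$ has the value $(\pi_p,1)$. So in $w'$ all occurrences of the $d_\ell$ lie between those of $c$, and $I_w(c)\subseteq I_{w'}(c)$. The reverse inclusions follow by symmetry.

Conversely, suppose that the three functions agree. By symmetry, it suffices to show that if $\varphi(w)\ne0$ for an assignment $\varphi$ in $M_p$, then $\varphi(w')=\varphi(w)$. Delete the letters sent to $1$, obtaining words $\bar w$ and $\bar w'$. A letter with heavy image can occur only in the first or last position of $\bar w$. If it occurs once, the equalities of $R$ and $L$ show that it occupies the same position in $\bar w'$.

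If such a letter $c$ occurs twice, then $\bar w=cw_0c$, with $\varphi(c)=(z,0)$ and $\varphi(w_0)=(y^p,i)$, $i\ne0$. The greatest common divisor of the multiplicities in $w_0$ divides $p$, and it differs from $p$ because $i\ne0$. So it is $1$, all letters of $w_0$ belong to $I_w(c)=I_{w'}(c)$, and $\bar w'$ also begins and ends with $c$.

In all cases, $\bar w'$ is obtained from $\bar w$ by permuting a block of letters with light images. Since these commute, $\varphi(w')=\varphi(w)$.
\end{proof}

\begin{proposition}\label{prop:VPi}
The $\kappa$-word problem for $\V_\Pi$ does not depend on $\Pi$ and is solvable in polynomial time.
\end{proposition}

\begin{proof}
For each letter of a term, record whether it occurs inside some power, and record its total exponent, computed by reading $\omega-1$ as $-1$. Terms with the same records are equal in all finite commutative monoids. Conversely, aperiodic commutative monoids detect the first record, and the cyclic $q$-groups, for any one prime $q$, detect the second. So we begin by comparing the records of the two given terms.

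Suppose that they agree. If a letter occurring inside a power is sent to an element of $M_p\setminus\{1\}$, both terms have value $0$. We may therefore delete all these letters. This leaves two words with equal multiplicities, to which Lemma~\ref{lem:words} applies. None of these tests involves $\Pi$, and all take polynomial time.
\end{proof}

\subsection{Some $\kappa$-identities of $\LV_\Pi$}

On the letters $x,z,a,b,t$, consider the terms $Z=x^\omega zx^\omega$ and $Y_i=x^\omega a\,t^{\omega+i}\,b\,x^\omega$. For a prime $p$, let $\mathcal E_p$ be the $\kappa$-identity
\[
Z\,Y_1Y_0^{p-1}\,Z=Z^2\,Y_1Y_0^{p-1}.
\]

\begin{proposition}\label{prop:LVPi}
The identity $\mathcal E_p$ holds in $\LV_\Pi$ if and only if $p\notin\Pi$.
\end{proposition}

\begin{proof}
If $p\in\Pi$, all local monoids of $S_p$ lie in $\V_\Pi$, so $S_p\in\LV_\Pi$. Send $x,z,a,b,t$ to $e_1$, $(z,0)$, $(a,0)$, $(b,0)$, $(\epsilon_2,1)$, respectively. The left side of $\mathcal E_p$ has the value $(\pi_p,1)\ne0$, while the right side has the value $0$.

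Suppose that $p\notin\Pi$, and evaluate the letters in some $S\in\LV_\Pi$. Put $e=x^\omega$, $f=t^\omega$, $g=t^{\omega+1}$ and $c=fbeaf$. The element $g$ lies in a subgroup of $fSf\in\V_\Pi$. By Lemma~\ref{lem:laws} its order is prime to $p$, so $g=h^p$ for some power $h$ of $g$. By the same lemma, $h=h^{\omega+1}$ commutes with $c\in fSf$. Therefore
\[
Y_1Y_0^{p-1}=ea\,g\,c^{p-1}\,be=ea\,h(ch)^{p-1}\,be=(eahbe)^p.
\]
Both $Z$ and $eahbe$ lie in $eSe\in\V_\Pi$, so $\mathcal E_p$ follows from the second identity of Lemma~\ref{lem:laws}, with $m=p$.
\end{proof}

\section{Main results}\label{sec:main}

Propositions~\ref{prop:nec} and~\ref{prop:suf}, together with the inclusion $\V*\D_k\subseteq\V*\D$, give the following characterization.

\begin{theorem}\label{thm:outline}
Let $\V\nsubseteq\LI$, and let $\alpha$ and $\beta$ be infinite $\kappa$-terms of length at most $n$. The following conditions are equivalent:
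\begin{enumerate}[itemsep=0pt]
\item $\V*\D\models\alpha=\beta$;
\item $\V*\D_{12n}\models\alpha=\beta$;
\item $\V\models\ww(\alpha)=\ww(\beta)$.
\end{enumerate}
\end{theorem}

The linear growth in $(b)$ cannot be improved in general. Indeed, if $\V$ is the pseudovariety of semilattices, then by~\eqref{eq:wreath} the identity $b^\omega a^{k+1}b^\omega=b^\omega a^{k+2}b^\omega$ holds in $\V*\D_k$ but not in $\V*\D$.

\begin{theorem}\label{thm:transfer}
Let $\V$ be a pseudovariety of semigroups.
\begin{enumerate}
\item If the $\kappa$-word problem for $\V$ is decidable, then so is that for $\V*\D$.
\item If $\V\nsubseteq\LI$, then the compressed $\kappa$-word problem for $\V*\D$ is many-one reducible in polynomial time to that for $\V$.
\item If $\V$ is monoidal and non-trivial, then there is also a reduction in the opposite direction, computable in logarithmic space. In particular, the converse of $(a)$ holds.
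\end{enumerate}
\end{theorem}

\begin{proof}
If one of the two given terms is a word, they are equal over $\V*\D$ only when both are the same word. This can be tested in polynomial time. For infinite terms, $(b)$ follows from Theorem~\ref{thm:outline} and Proposition~\ref{prop:compute}. Part $(a)$ follows from $(b)$ and Proposition~\ref{prop:LI}.

For $(c)$, view terms over $A$ as path terms of a graph with one vertex, so that $\alpha^\natural$ is obtained by substituting $z^\omega az^\omega$ for each letter $a$. If $\V\models\alpha=\beta$, then $\V*\D\models\alpha^\natural=\beta^\natural$ by Lemma~\ref{lem:encode}. Conversely, if this identity holds in $\V*\D\supseteq\V$, sending $z$ to $1$ shows that all monoids of $\V$ satisfy $\alpha=\beta$.
\end{proof}

Part $(a)$ applies, for example, to $\mathbf J$~\cite{AlmeidaJ}, $\mathbf R$~\cite{AZR}, $\mathbf{CR}$~\cite{AT}, $\mathbf{DA}$ and the Trotter--Weil hierarchy~\cite{Moura,KW}, and $\mathbf{DAb}$~\cite{AKW}. It applies to $\mathbf{DRH}$ whenever the problem is decidable for $\HH$~\cite{Borlido}. It also applies to the integer levels of the Straubing--Th\'erien hierarchy~\cite{AKK}. By~\cite{Straubing}, the $\kappa$-word problem is therefore decidable for every positive integer level of the dot-depth hierarchy.

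\begin{corollary}
The compressed $\kappa$-word problem for $\LG$ is $\mathsf P$-complete. In particular, the $\kappa$-word problem for $\LG$ is solvable in polynomial time.
\end{corollary}

\begin{proof}
Free groups are residually finite, so two terms are equal over $\G$ if and only if they are equal in the free group when $\omega-1$ is read as $-1$. A circuit is turned into a straight-line program by keeping one entry for each value and one for its inverse. The free group on $c_1,\ldots,c_r$ embeds in that on $a,b$ by $c_i\mapsto a^iba^{-i}$. Conversely, a group word $w$ is trivial if and only if $\G\models wa=a$, with inverses read as $(\omega-1)$-powers. So the compressed problem for $\G$ is $\mathsf P$-complete by~\cite{Lohrey}, and Theorem~\ref{thm:transfer} applies to $\LG=\G*\D$.
\end{proof}

\begin{corollary}
If a non-trivial monoidal pseudovariety $\V$ is $\kappa$-tame, then so is $\V*\D$. In particular, $\mathbf J*\D$ and $\mathbf R*\D$ are $\kappa$-tame.
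\end{corollary}

\begin{proof}
Recursive enumerability clearly passes from $\V$ to $\V*\D$. So does $\kappa$-reducibility, by the main theorem of~\cite{CNTred}, which covers $\mathbf J$ and $\mathbf R$. The word problem is handled by Theorem~\ref{thm:transfer}.
\end{proof}

We turn to bases of identities.

\begin{theorem}\label{thm:basis}
Let $\V\nsubseteq\LI$. A basis of $\kappa$-identities for $\V*\D$ consists of $\Sigma_\Se$ and the identities $P^\natural=Q^\natural$, where $P$ and $Q$ are path terms of a finite graph that have the same endpoints and are equal over $\V$.
\end{theorem}

\begin{proof}
These identities hold in $\V*\D$ by Lemma~\ref{lem:encode}. Let $\V*\D\models\alpha=\beta$, where we may assume that both terms are infinite. Propositions~\ref{prop:nec} and~\ref{prop:suf} give a chain
\[
\alpha=s\,\mu\lambda(P)\,t=s\,\mu\lambda(Q)\,t=\beta.
\]
Its outer steps hold in $\Se$, and so follow from $\Sigma_\Se$. Its middle step follows from $P^\natural=Q^\natural$.
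\end{proof}

For groups the graphs can be dispensed with. The case $\HH=\G$, $W=\emptyset$ of the next result is the basis theorem of~\cite{CNT}.

\begin{corollary}
Let $\HH$ be a non-trivial pseudovariety of groups, and let $W$ be a set of group words that defines the variety of groups generated by $\HH$. A basis of $\kappa$-identities for $\LH$ consists of $\Sigma_\Se$, the identity $(x^\omega yx^\omega)^\omega=x^\omega$, and the identities
\[
w(z^\omega x_1z^\omega,\ldots,z^\omega x_rz^\omega)=z^\omega\qquad(w\in W),
\]
in which inverses are read as $(\omega-1)$-powers.
\end{corollary}

\begin{proof}
These identities hold in $\LH=\HH*\D$. Let $T$ be a $\kappa$-algebra satisfying them. If $e$ is an $\omega$-power in $T$, then $eTe$ is a group whose inversion is the $(\omega-1)$-power, and it satisfies the laws $W$. By Theorem~\ref{thm:basis}, it suffices to verify $P^\natural=Q^\natural$ in $T$ whenever $P$ and $Q$ have the same endpoints and $\HH\models P=Q$.

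Fix an evaluation. Let $e_x$ be the value of $z_x^\omega$, and let $e$ be one of these idempotents. Put $g_x=ee_x$ and $h_x=(e_xee_x)^{\omega-1}e$. Then $h_xg_x=e_x$. Also $g_xh_x=e$, because it is an idempotent of the group $eTe$. So the maps
\[
e_xTe_y\to eTe,\qquad t\mapsto g_x\,t\,h_y
\]
are injective and compatible with products. For $x=y$ they are group isomorphisms, and hence preserve the $(\omega-1)$-power. They therefore send the values of $P^\natural$ and $Q^\natural$ to the values of $P$ and $Q$ under one assignment of the edges in $eTe$. The latter values coincide, since $eTe$ lies in the variety generated by $\HH$.
\end{proof}

In particular, since free groups are residually finite $p$-groups, the pseudovarieties of local $p$-groups, local nilpotent groups and local solvable groups all satisfy the same $\kappa$-identities as $\LG$.

Theorem~\ref{thm:transfer} transfers decidability from $\V$ to $\LV$ whenever $\V$ is local. Our last result shows that this fails in general.

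\begin{theorem}\label{thm:LV}
There is a recursively enumerable monoidal pseudovariety $\V$ such that the $\kappa$-word problem for $\V$ is solvable in polynomial time and that for $\LV$ is undecidable. Moreover, there are $2^{\aleph_0}$ monoidal pseudovarieties with the same $\kappa$-identities as $\V$ whose images under the operator $\mathbf L$ satisfy pairwise different sets of $\kappa$-identities.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:VPi}, all the $\V_\Pi$ have the same $\kappa$-word problem, which is solvable in polynomial time. By Proposition~\ref{prop:LVPi}, the set $\Pi$ can be computed from the $\kappa$-word problem for $\LV_\Pi$. Take $\V=\V_\Pi$ with $\Pi$ recursively enumerable and not recursive.
\end{proof}

The pseudovariety just used has undecidable membership, and we do not know whether a decidable one can be found. We also leave open whether complete $\kappa$-tameness, which concerns arbitrary systems of equations, passes from $\V$ to $\V*\D$. By Theorem~\ref{thm:transfer}, only reducibility remains at issue in that question.

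\end{document}
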